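\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathbb K}
\newcommand{\q}{\mathbf q}
\newcommand{\E}{\mathcal E}
\newcommand{\Ds}{\mathcal D}
\newcommand{\ee}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\sE}{\sigma^{\mathrm E}}
\newcommand{\sL}{\sigma^{\mathrm L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-isothermal Ericksen--Leslie system with large data]{The non-isothermal general Ericksen--Leslie system with large data: global weak solutions in the plane}
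\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ericksen--Leslie system, temperature-dependent Frank coefficients, global weak solutions, weak--strong uniqueness}
\subjclass[2020]{35Q35, 35Q79, 76A15}

\begin{abstract}
We prove that the incompressible non-isothermal Ericksen--Leslie system of De Anna and Liu has a global weak solution for all periodic finite-energy data depending on two space variables. The director has unit length, the Leslie stress is general, and the four Frank coefficients are bounded concave functions of the temperature. The heat conductivity is assumed to grow at the top of the temperature range. The solution conserves the total energy and satisfies the Clausius--Duhem inequality between finitely many singular times, at which the total entropy jumps upwards. It coincides with the smooth solution as long as one exists. In three dimensions we show that nearly equal Frank coefficients which increase linearly with the temperature prevent the formation of defects while the temperature stays bounded.
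\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs global solutions, with data of any size, for a nematic liquid crystal whose elasticity depends on the temperature.

The isothermal theory is due to Ericksen \cite{E} and Leslie \cite{Le}. In two dimensions, global weak solutions with finitely many singular times were obtained by Lin, Lin and Wang \cite{LLW} and by Hong \cite{Ho}, following Struwe's work on the harmonic map flow \cite{St}. The general Oseen--Frank energy and the general Leslie stress were added in \cite{HX,HLW,WW}. In three dimensions, Lin and Wang \cite{LW} treated directors with values in a hemisphere.

De Anna and Liu \cite{DL} derived a non-isothermal version of the general system, consistent with the two laws of thermodynamics, in which all material coefficients depend on the temperature. They proved global well-posedness for small data and a large viscosity $\alpha_4$. Hieber and Pr\"uss \cite{HP1,HP2} developed a related model and solved it locally in time and near equilibria.

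The large-data results that we know of all take the Frank coefficients equal and independent of the temperature. Feireisl, Fr\'emond, Rocca and Schimperna \cite{FRS,FFRS} replace the unit-length constraint by a penalization. Li and Xin \cite{LX}, in the plane, and Du, Li and Wang \cite{DLW}, for directors in a hemisphere, keep the constraint and use the simplified stress.

With constant Frank coefficients the mechanical energy decreases by itself, and the entropy is a function of the temperature alone. Both properties fail in the model of \cite{DL}. Heat can be turned into elastic energy, the entropy is quadratic in the gradient of the director, and the director equation has discontinuous coefficients. The local energy inequality and the $H^2$ estimate on which Struwe's method rests are then not available. We give a method which uses neither.

\subsection{The equations of motion}
The unknowns are the velocity $u\in\R^3$, the director $n\in\Sp^2$ and the temperature $\theta$, which takes values in an interval $I=(0,\theta_*)$. Except in Theorem \ref{thm3}, they do not depend on $x_3$ and are defined on $\T^2=\R^2/\mathbb Z^2$. Let $D$ and $\Omega$ be the symmetric and skew parts of $\nabla u=(\partial_ju_i)$, and put
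\[
\dot n=\partial_tn+u\cdot\nabla n,\qquad N=\dot n-\Omega n,\qquad \Pi_n=\mathrm{Id}-n\otimes n .
\]
The free energy is $F=f(\theta)+W(\theta,n,P)$ with $P=\nabla n$. The entropy is $\eta=-\partial_\theta F$, and the internal energy is $e=F+\theta\eta$. The system of \cite{DL} is
\begin{equation}\label{EL}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi=\Div(\sE+\sL),\qquad \Div u=0,\\
&g+\Pi_n(W_n-\Div W_P)=0,\qquad |n|=1,\\
&\partial_t\eta+u\cdot\nabla\eta=\Div\frac{\q}{\theta}+\Sigma .
\end{aligned}\right.
\end{equation}
Here $\sE=-P^{\mathsf T}W_P$ and
\begin{align*}
\sL&=\alpha_1(n\cdot Dn)n\otimes n+\alpha_2N\otimes n+\alpha_3n\otimes N+\alpha_4D+\alpha_5Dn\otimes n+\alpha_6n\otimes Dn,\\
g&=(\alpha_3-\alpha_2)N+(\alpha_6-\alpha_5)\Pi_nDn,\qquad \q=\K\nabla\theta,\qquad \K=\lambda_1\mathrm{Id}+\lambda_2n\otimes n .
\end{align*}
The dissipation and the entropy production are
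\begin{equation}\label{diss}
\Ds=\sL:D+g\cdot N=\sL:\nabla u+g\cdot\dot n,\qquad \Sigma=\frac{\Ds}{\theta}+\frac{\q\cdot\nabla\theta}{\theta^2}.
\end{equation}

\subsection{The constitutive laws}
The Oseen--Frank energy, with coefficients $k_i=k_i(\theta)$, is
\[
2W=k_1(\Div n)^2+k_2(n\cdot\curl n)^2+k_3|n\times\curl n|^2+k_4\big(\tr(\nabla n)^2-(\Div n)^2\big).
\]
We write it as $W=\sum_{i=1}^4a_i(\theta)w_i(n,P)$, where $(a_1,a_2,a_3,a_4)=(2k_1-k_4,\,2k_2-k_4,\,k_3,\,k_4)$ and
\[
w_1=\tfrac14(\tr\Pi_nP\Pi_n)^2,\quad w_2=\tfrac12|\mathrm{skew}(\Pi_nP\Pi_n)|^2,\quad w_3=\tfrac12|\Pi_nPn|^2,\quad \sum_{i=1}^4w_i=\tfrac12|P|^2 .
\]
These formulas define $W$ as a polynomial in $(n,P)$. For $|n|=1$, each $2w_i$ is the squared norm of an orthogonal projection of $P$. Hence $W_P=A(\theta,n)P$, where $A$ is symmetric with eigenvalues $a_i$, and
\begin{equation}\label{tang}
P^{\mathsf T}n=0\quad\Longrightarrow\quad (AP)^{\mathsf T}n=0 .
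\end{equation}
All coefficients are smooth functions on $I$. We assume the following.
\begin{itemize}
\item[(H1)] The $a_i$ are concave with bounded derivatives, and $a_-\le a_i\le a_+$ for some constants $0<a_-\le1\le a_+$.
\item[(H2)] The $\alpha_i$ are bounded, and $\Ds\ge c(|D|^2+|N|^2)$ for a constant $c>0$, all unit $n$, all symmetric traceless $D$ and all $N\perp n$.
\item[(H3)] The conductivities $\lambda_1$ and $\lambda_1+\lambda_2$ are comparable to $\Lambda=\zeta^{2m}$, in one of the two cases
\begin{align*}
&\text{(A)}&&\theta_*=\infty,&& f=-\theta\ln\theta,&& \zeta=1+\theta,&& m=1;\\
&\text{(B)}&&\theta_*<\infty,&& f=-\theta\ln\theta-b\zeta^3,\ \ b>0,&& \zeta=(\theta_*-\theta)^{-1},&& m=2.
\end{align*}
\end{itemize}
Let $s=-f'$ and $e_0=f+\theta s$ be the thermal parts of the entropy and of the energy, so that
\[
\eta=s(\theta)-\sum_ia_i'w_i,\qquad e=e_0(\theta)+\sum_i(a_i-\theta a_i')w_i .
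\]
We put $C_0=0$ in case (A) and $C_0=b\theta_*^{-3}$ in case (B). Then $e_0+C_0\ge\theta$.

\begin{remark}
Concavity of the $a_i$ is the condition for the heat capacity $\partial_\theta e$ to be positive for all $\nabla n$. The bounds $a_i>0$ are Ericksen's inequalities. Adding a constant to $k_4$ does not change the system, so for constant $k_4$ they do not restrict the ratios of $k_1,k_2,k_3$. We assume neither Parodi's relation nor that $\alpha_4$ is large.

Case (A) is the free energy of \cite{DL}, and there (H1) forces the $a_i$ to be nondecreasing. Case (B) covers Frank coefficients which decrease up to a clearing temperature $\theta_*$. The constant $b$ may be arbitrarily small.
\end{remark}

\subsection{Global existence}
A triple $(u,n,\theta)$ has \emph{finite energy} if $u\in L^2$ is divergence free, $n\in H^1(\T^2;\Sp^2)$, and $\theta:\T^2\to I$ satisfies $e_0(\theta),\ln\theta\in L^1$. Its energy is $\int(\frac12|u|^2+e)$. As in the Navier--Stokes--Fourier theory of Feireisl and Novotn\'y \cite{FN1}, we express the heat balance by an entropy inequality together with conservation of the total energy.

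\begin{definition}\label{def}
A \emph{weak solution on $[t_0,t_1]$ with energy $E_0$} is a triple with the following properties.
\begin{enumerate}
\item[(i)] The pair $(u,n)$ is weakly continuous in $L^2\times H^1$. For almost every $t$ the triple has finite energy equal to $E_0$. The functions $\nabla u$, $\partial_tn$, $\nabla\ln\theta$ and $\Sigma$ are integrable, and $\nabla n\in L^{4/3}(t_0,t_1;L^p)$ for some $p\in(2,3)$.
\item[(ii)] The momentum equation holds against smooth divergence-free fields.
\item[(iii)] For almost every $t$ and all $\psi\in H^1\cap L^\infty$ with $\psi\cdot n=0$,
\[
\int(g\cdot\psi+W_P:\nabla\psi+W_n\cdot\psi)=0 .
\]
\item[(iv)] There is a bounded family of measures $\eta(t)$, defined for every $t$ and equal to $\eta(\theta,n,\nabla n)\,dx$ for almost every $t$, such that for all $t<t'$ and all smooth $\varphi\ge0$,
\[
\big[\langle\eta,\varphi\rangle\big]_t^{t'}\ge\int_t^{t'}\!\!\int\Big(\eta(\partial_t\varphi+u\cdot\nabla\varphi)-\frac{\q}{\theta}\cdot\nabla\varphi+\Sigma\varphi\Big).
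\]
\end{enumerate}
A \emph{global weak solution} with singular times $T_1<\dots<T_J$ is a weak solution, always with the same energy, on each compact subinterval of each $[T_j,T_{j+1})$, where $T_0=0$ and $T_{J+1}=\infty$. We require that $(u,n)$ be weakly continuous on $[0,\infty)$. For $j\ge1$ we also require $\eta(T_j)\ge\eta_j^-$, where $\eta_j^-$ is the weak-$*$ limit of $\eta(t)$ along some sequence $t\uparrow T_j$.
\end{definition}

Lemma \ref{bounds} shows that all the integrals make sense. No defect measure appears in the stress, in the director equation or in the energy.

\begin{theorem}\label{thm1}
Assume \textup{(H1)--(H3)}, and let $(u_0,n_0,\theta_0)$ be any finite-energy triple, with energy $E_0$ and entropy $\eta_0$. Then \eqref{EL} has a global weak solution with energy $E_0$ and $(u,n,\eta)(0)=(u_0,n_0,\eta_0)$. The production $\Sigma$ is integrable on $(0,\infty)\times\T^2$, and the balances of linear and angular momentum hold across the singular times.

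There is $\delta_0>0$, depending only on $a_\pm$, such that the total entropy increases by at least $\delta_0/(E_0+C_0)$ at each singular time. If $\theta_\infty$ is defined by $e_0(\theta_\infty)=E_0$, then
\[
J\le\frac{E_0+C_0}{\delta_0}\Big(s(\theta_\infty)-\int\eta_0\Big).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Assume \textup{(H1)--(H3)}, and let \eqref{EL} have a smooth solution on $[0,T]\times\T^2$. Then every global weak solution with the same initial values of $(u,n,\eta)$ and the same energy coincides with it almost everywhere on $(0,T)\times\T^2$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} does not assert a local energy balance, nor that the flux $u\eta$ is integrable up to a singular time. In their special case Li and Xin \cite{LX} obtain the heat equation itself, with constant conductivity, so their theorem is not contained in ours.
\end{remark}

\subsection{The three-dimensional system}
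We do not prove global existence in three dimensions. We do prove a large-data estimate there, which shows that the temperature can obstruct singularities of the director. In the isothermal system a topologically nontrivial director can force blow-up in finite time \cite{HLLW}.

\begin{theorem}\label{thm3}
There is an absolute constant $\delta>0$ with the following property. Consider \eqref{EL} on $\T^3$ under \textup{(H2)}, with
\[
f=-\theta\ln\theta,\qquad \q=\kappa\nabla\theta,\qquad a_i=(K_0+K_1\theta)\bar a_i,\qquad |\bar a_i-1|\le\delta,
\]
where $\kappa,K_0,K_1>0$ are constants. If a smooth solution satisfies $0<\theta\le\exp L$ on $[0,t]\times\T^3$, with $L\ge0$, then
\[
\|\nabla n(t)\|_{L^4}^4+\int_0^t\|\nabla^2n\|_{L^2}^2\le C\exp(Ct)(1+L)^2 .
\]
The constant $C$ depends only on the coefficients, $\|\nabla n_0\|_{L^4}$ and $\|\ln\theta_0\|_{L^2}$. In particular it does not depend on the velocity.
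\end{theorem}

Thus the director stays bounded in $C^{1/4}$ on finite time intervals, and no defect forms, as long as the temperature is bounded. Other couplings are known to suppress concentration in the harmonic map flow \cite{Mu,Pa}. Here the effect comes from the second law.

The paper is organized as follows. Section \ref{s2} extends the energy to states whose entropy is a measure. Section \ref{s3} draws the consequences of the second law and proves Theorem \ref{thm3}. Section \ref{s4} gives an estimate for the director equation which holds for any measurable temperature. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s5}, and the approximate system is solved in the Appendix. We write $\|\cdot\|_r$ for the spatial $L^r$ norm and $a\lesssim b$ for $a\le Cb$.

\section{The first law: the energy of a state}\label{s2}

By (H1), the function $\theta a_i'$ is bounded and $a_i-\theta a_i'\ge a_-$. For fixed $(n,P)$, the map $\theta\mapsto\eta$ is an increasing diffeomorphism from $I$ onto $\R$.

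A \emph{state} is $X=(u,n,\eta)$, where $u\in L^2$ is divergence free, $n\in H^1(\T^2;\Sp^2)$, and $\eta$ is a finite signed measure. Each finite-energy triple defines a state. We write $X_k\wk X$ for weak convergence of the first two components and weak-$*$ convergence of the third. We also put
\[
d(X,\bar X)=\|u-\bar u\|_{H^{-1}}+\|n-\bar n\|_2,\qquad X+\tau=(u,n,\eta+\tau\,dx).
\]
For $\vartheta\in C^\infty(\T^2;I)$ define
\[
B_\vartheta(X)=\int\Big(\frac12|u|^2+F(\vartheta,n,\nabla n)\Big)+\langle\eta,\vartheta\rangle,\qquad \E(X)=\sup_\vartheta B_\vartheta(X).
\]

\begin{lemma}\label{energy}
\textup{(a)} For a finite-energy triple, $\E$ is its energy.

\textup{(b)} Given $\bar X$, $\vartheta$, $M$ and $\delta>0$, there is $r>0$ such that
\[
B_\vartheta(X)\ge B_\vartheta(\bar X)+\langle\eta-\bar\eta,\vartheta\rangle+\frac{a_-}2\|\nabla(n-\bar n)\|_2^2-\delta
\]
whenever $\|u\|_2+\|\nabla n\|_2\le M$ and $d(X,\bar X)<r$. In particular $\E$ is sequentially lower semicontinuous.

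\textup{(c)} If $\E(X)<\infty$, there are smooth triples $X_k\wk X$ with $\E(X_k)\to\E(X)$, whose velocities are trigonometric polynomials.

\textup{(d)} If $\E(X)<\infty$, then $\tau\mapsto\E(X+\tau)$ is continuous, nondecreasing and unbounded on $[0,\infty)$, and $\E(X+\tau)+C_0\le\exp(\tau)(\E(X)+C_0)$.
\end{lemma}

\begin{proof}
(a) At each point, the concave function $\vartheta\mapsto F(\vartheta,n,\nabla n)+\eta\vartheta$ attains its maximum $e$ at $\vartheta=\theta$. This gives one inequality. For the other, truncate $\theta$ to an increasing sequence of compact subintervals of $I$ and use monotone convergence. Each truncation can then be mollified, by dominated convergence.

(b) Let $u_k\wk\bar u$ in $L^2$ and $n_k\wk\bar n$ in $H^1$. We have
\[
W(\vartheta,n_k,\nabla n_k)=W(\vartheta,n_k,\nabla(n_k-\bar n))+A(\vartheta,n_k)\nabla\bar n:\nabla(n_k-\bar n)+W(\vartheta,n_k,\nabla\bar n).
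\]
The first term is at least $\frac{a_-}2|\nabla(n_k-\bar n)|^2$. The integral of the second tends to zero, and that of the third tends to $\int W(\vartheta,\bar n,\nabla\bar n)$. The kinetic energy is lower semicontinuous, so (b) follows by contradiction.

(c) Smooth maps are dense in $H^1(\T^2;\Sp^2)$ \cite{SU}. Since the $a_i$ are bounded, $B_\vartheta$ is strongly continuous in $(u,n)$, uniformly in $\vartheta$. We may therefore assume that $n$ is smooth and that $u$ is a trigonometric polynomial. Let $\chi_k$ be even mollifiers and $X_k=(u,n,\chi_k*\eta)$. This state comes from a smooth triple. Jensen's inequality and the uniform continuity of $w_i(n,\nabla n)$ give $B_\vartheta(X_k)\le B_{\chi_k*\vartheta}(X)+o(1)$, uniformly in $\vartheta$. Hence $\limsup\E(X_k)\le\E(X)$, and (b) gives the reverse inequality.

(d) For a smooth triple, $\frac d{d\tau}\E(X+\tau)=\int\theta\le\E(X+\tau)+C_0$. The resulting bound extends to all states by (b) and (c). The function is convex and nondecreasing, so the bound makes it continuous. Testing with a constant $\vartheta$ shows that it is unbounded.
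\end{proof}

Taking $\vartheta=\theta_\infty$, we also find
\begin{equation}\label{maxent}
\E(X)\le E_0\quad\Longrightarrow\quad\langle\eta,1\rangle\le s(\theta_\infty).
\end{equation}

\section{The second law: a priori estimates}\label{s3}

\subsection{Estimates in the plane}

\begin{lemma}\label{bounds}
Consider a finite-energy triple with energy at most $M$ and $\int\eta\ge-M$, a field $N\perp n$, and a number $Z\ge1+\int\Sigma$. With constants depending on $M$ and on the exponents,
\begin{gather*}
\|u\|_2+\|\nabla n\|_2+\|\zeta\|_{m^2}+\|\ln\theta\|_1+\|\eta\|_1\lesssim1,\qquad \|\ln\theta\|_{H^1}+\|\zeta\|_{H^1}\lesssim Z^{1/2},\\
\|\nabla u\|_r+\|N\|_r+\|\sL\|_r+\|g\|_r+\|u\|_{r_1}\lesssim Z^{3/4}\qquad(r<2,\ r_1<\infty),\\
\|\Lambda^{1/2}\|_3\lesssim Z^{1/3},\qquad \|\q/\theta\|_{6/5}\lesssim Z^{5/6},\qquad\|s(\theta)\|_{3/2}\lesssim Z^{2/3}.
\end{gather*}
If in addition $\|\nabla n\|_p\lesssim Z^{3/4}$ for some $p\in(2,3)$, then $\|u\eta\|_1\lesssim Z^{5/6}$.
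\end{lemma}

\begin{proof}
The energy controls $|u|^2$, $|\nabla n|^2$ and $\zeta^{m^2}$. It therefore controls every term of $\eta$ except the negative part of $\ln\theta$, which is bounded because $\int\eta\ge-M$. Next,
\[
\Sigma\gtrsim\frac{|D|^2+|N|^2}{\theta}+\Lambda|\nabla\ln\theta|^2,\qquad \Lambda|\nabla\ln\theta|^2\gtrsim|\nabla\ln\theta|^2+|\nabla\zeta|^2+|\nabla\theta|^2 .
\]
This gives the $H^1$ bounds, and so $\|\theta\|_{r_1}\lesssim Z^{1/2}$ for all finite $r_1$. The second line follows from the inequalities of H\"older, Korn and Sobolev.

Since $3m=m^2+2$, the Gagliardo--Nirenberg inequality gives $\int\zeta^{3m}\lesssim\|\zeta\|_{m^2}^{m^2}\|\zeta\|_{H^1}^2\lesssim Z$. The third line follows, because $|\q|/\theta\lesssim(\Lambda\Sigma)^{1/2}$ and $|s|\lesssim|\ln\theta|+\Lambda$.

Under the last assumption, $\|\eta\|_{p/2}\lesssim Z^{3/2}$. Interpolation with $L^1$ gives $\|\eta\|_r\lesssim Z^{1/12}$ for some $r>1$. We multiply this by $\|u\|_{r'}\lesssim Z^{3/4}$.
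\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Put $w=\sum_i\bar a_iw_i$, $K=K_0+K_1\theta$ and $Y=\nabla\ln\theta$. For a constant $B\ge1$, to be chosen, let
\[
z=1+L+B-\eta=K_1w+(L-\ln\theta)+B\ge K_1w+B .
\]
The entropy equation reads $\partial_tz+u\cdot\nabla z=-\kappa\Div Y-\kappa|Y|^2-\Ds/\theta$, and $\nabla z=K_1\nabla w-Y$. Hence
\begin{equation}\label{z}
\frac12\frac d{dt}\int z^2\le\kappa K_1\int\big(\nabla w\cdot Y-w|Y|^2\big)-B\int\frac{\Ds}{\theta}.
\end{equation}
Let $H=|P||Y|$ and $\beta=K_1\theta/K\in[0,1]$. Dividing the director equation by $K$ gives
\[
\Delta n=-\beta PY+R,\qquad |R|\le C\delta(|\nabla^2n|+H)+C|P|^2+|g|/K,
\]
with an absolute constant $C$. Put $\mathcal Q=\int(|P|^4+|g|^2/K^2)$. Since $\|\nabla^2n\|_2=\|\Delta n\|_2$, for small $\delta$ we get
\begin{equation}\label{zr}
\|\nabla^2n\|_2^2\le C(\|H\|_2^2+\mathcal Q),\qquad \|R\|_2^2\le C(\delta^2\|H\|_2^2+\mathcal Q).
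\end{equation}

Let $S_1$ and $S_2$ be the symmetric traceless parts, in the indices $i,j$, of $\partial_i\partial_jn$ and of $Y_i\partial_jn$. Then
\[
\int|S_1|^2=\frac23\int|\Delta n|^2,\qquad |S_2|^2=\frac12H^2+\frac16|PY|^2\le\frac23H^2 .
\]
Using $S_1:S_2\le\frac12(|S_1|^2+|S_2|^2)$, we obtain
\[
\int Y_i\,\partial_jn\cdot\partial_i\partial_jn=\int\Big(S_1:S_2+\frac13\Delta n\cdot PY\Big)\le\frac13\int\big(H^2+\Delta n\cdot(\Delta n+PY)\big).
\]
Moreover, $\Delta n\cdot(\Delta n+PY)=(R-\beta PY)\cdot(R+(1-\beta)PY)\le|R|^2+|R|H$.

The function $\nabla w\cdot Y$ differs from $Y_i\,\partial_jn\cdot\partial_i\partial_jn$ by at most $C(\delta|\nabla^2n|+|P|^2)H$, and $w|Y|^2\ge\frac12(1-\delta)H^2$. Since $\frac13<\frac12$, \eqref{zr} gives, for small $\delta$,
\[
\int\big(\nabla w\cdot Y-w|Y|^2\big)\le-\frac1{12}\|H\|_2^2+C\mathcal Q .
\]
Finally, $|P|^4\lesssim z^2$, and $|g|^2/K^2\lesssim\Ds/\theta$ because $K^2\ge4K_0K_1\theta$. For large $B$, \eqref{z} and \eqref{zr} therefore give $\frac d{dt}\|z\|_2^2+c\|\nabla^2n\|_2^2\le C\|z\|_2^2$. Gronwall's lemma finishes the proof. \qed

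\section{The balance of angular momentum}\label{s4}

We shall regularize the elastic energy at a length $\ee$. Both $\ee$ and the larger length $\rho$ below are negative powers of $2$. Put
\[
\nabla_\ee v=(\nabla v,\ee^2\nabla^3v),\qquad \mathsf A=\mathrm{diag}(A,\mathrm{Id}).
\]
We start with a version of Meyers' estimate \cite{Me} which is uniform in $\ee$.

\begin{lemma}\label{meyers}
There are $p\in(2,3)$ and $C$, depending only on $a_\pm$, with the following property. Let $A$ be measurable and symmetric with $a_-\le A\le a_+$. If $v\in H^3$ satisfies $|\int\mathsf A\nabla_\ee v:\nabla_\ee\phi|\le\Gamma\|\nabla_\ee\phi\|_{p'}$ for all $\phi\in H^3$, then $\|\nabla_\ee v\|_p\le C\Gamma$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the integral equals $\int\Phi:\nabla_\ee\phi$ for some $\Phi$ with $\|\Phi\|_p\le\Gamma$. Let $\mathsf P$ be the orthogonal projection in $L^2$ onto the range of $\nabla_\ee$. Then
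\[
\nabla_\ee v=\mathsf P\big((\mathrm{Id}-\mathsf A/a_+)\nabla_\ee v+\Phi/a_+\big).
\]
The symbol of $\mathsf P$ is a fixed Mikhlin symbol evaluated at $\ee\xi$, so its norm on $L^4$ is bounded uniformly in $\ee$. By interpolation, its norm on $L^p$ is at most $1+a_-/a_+$ for $p$ close to $2$. The right-hand side is then a contraction both in $L^2$ and in $L^p$, and the two fixed points agree.
\end{proof}

From now on $p$ is this exponent. Given $\delta_*\in(0,1)$, we say that $n$ is \emph{$\rho$-spread} if
\[
\int_Q|\nabla_\ee n|^2\le\delta_*\quad\text{for every dyadic square $Q$ of side }\rho .
\]

\begin{prop}\label{ell}
One can choose $\delta_*$, depending only on $a_\pm$, so that the following holds. Let $\ee\le\rho$, let $\theta:\T^2\to I$ be measurable, and let $n\in H^3(\T^2;\Sp^2)$ be $\rho$-spread with $\|\nabla_\ee n\|_2\le M$. Suppose that
\begin{equation}\label{elleq}
\int\big(\mathsf A\nabla_\ee n:\nabla_\ee\psi+(W_n+g)\cdot\psi\big)+\mathfrak r(\psi)=0\qquad(\psi\in H^3,\ \psi\cdot n=0).
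\end{equation}
Here $\|g\|_{3/2}\le\Gamma$, and $\mathfrak r$ is linear with $|\mathfrak r(\Pi_n\phi)|\le\ee\Gamma\|\nabla_\ee\phi\|_2$ for all $\phi\in H^3$ of mean zero.

\textup{(a)} We have $\|\nabla n\|_p\le C(M,\rho)(1+\Gamma)$.

\textup{(b)} Let these assumptions hold along a sequence $\ee_k\to0$, with fixed $M,\rho,\Gamma$. Suppose that $n_k\wk n$ in $H^1$ and that $\theta_k$ converges almost everywhere to a function $\theta$ with values in $I$. Then $\nabla n_k\to\nabla n$ and $\ee_k^2\nabla^3n_k\to0$ in $L^2$.
\end{prop}

\begin{proof}
Let $G$ be the function equal to $\ee^{-1}\|\nabla_\ee n\|_{L^2(S)}$ on each dyadic square $S$ of side $\ee$. Then $\ee G\le\delta_*^{1/2}\le1$. After rescaling $S$ to the unit square, we have $\|\nabla n\|_{H^2}\lesssim\ee G$ there. In the original variables this gives $|\nabla n|\lesssim G$.

\emph{Step 1: removing the constraint.} For $\phi\in H^3$ of mean zero, take $\psi=\Pi_n\phi$ in \eqref{elleq}. We get
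\begin{equation}\label{lin}
\int\mathsf A\nabla_\ee n:\nabla_\ee\phi=\ell(\phi)-\mathfrak r(\Pi_n\phi),
\end{equation}
where
\[
\ell(\phi)=\int\mathsf A\nabla_\ee n:\nabla_\ee\big((n\cdot\phi)n\big)-\int(W_n+g)\cdot\Pi_n\phi .
\]
We claim that, with $C$ depending only on $a_\pm$,
\begin{equation}\label{lbound}
|\ell(\phi)|\le C\int G^2|\phi|+C\|\ee G\|_\infty\|G\|_p\|\nabla_\ee\phi\|_{p'}+\Gamma\|\phi\|_3 .
\end{equation}
By \eqref{tang}, the first-order part of the first integrand is $(n\cdot\phi)A\nabla n:\nabla n$. This term and the term with $W_n$ are bounded by $CG^2|\phi|$.

Rescale the third-order part from $S$ to the unit square, which removes the factor $\ee^4$. Since $|n\cdot\nabla^3n|\lesssim|\nabla n||\nabla^2n|$, its integrand is at most a constant times
\[
|\nabla n||\nabla^2n||\nabla^3\phi|+|\nabla^3n|\sum_{j=1}^3|\nabla^j(n\otimes n)||\nabla^{3-j}\phi| .
\]
On the unit square, $\|\nabla n\|_\infty$, $\|\nabla^2n\|_p$ and $\|\nabla(n\otimes n)\|_{H^2}$ are all $\lesssim\ee G$. Also, $W^{3,p'}$ embeds in $W^{1,\infty}\cap H^2$. So the integral is at most $C(\ee G)^2\|\phi\|_{W^{3,p'}}$. In the original variables this is at most
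\[
C|S|\,G^2\Big(\frac1{|S|}\int_S|\phi|+\ee\Big(\frac1{|S|}\int_S|\nabla_\ee\phi|^{p'}\Big)^{1/p'}\Big).
\]
Summing over $S$ proves \eqref{lbound}.

\emph{Step 2: proof of} (a). Let $\phi_Q$ be the mean of $\phi$ on a dyadic square $Q$ of side $\rho$. The Sobolev--Poincar\'e inequality gives
\[
\int_QG^2|\phi-\phi_Q|\le\|G\|_{L^2(Q)}\|G\|_{L^p(Q)}\|\phi-\phi_Q\|_{L^{2p/(p-2)}(Q)}\le C\delta_*^{1/2}\|G\|_{L^p(Q)}\|\nabla\phi\|_{L^{p'}(Q)} .
\]
Moreover $\sum_Q|\phi_Q|\int_QG^2\le M^2\rho^{-2}\|\phi\|_1$ and $\|\phi\|_3\lesssim\|\nabla\phi\|_{p'}$. Thus $|\ell(\phi)|\le\Gamma'\|\nabla_\ee\phi\|_{p'}$, where
\[
\Gamma'=C\big(\delta_*^{1/2}\|G\|_p+M^2\rho^{-2}+\Gamma\big).
\]
Split $n=v_1+v_2$, where $v_1$ and $v_2$ solve the linear equation \eqref{lin} with right-hand sides $\ell$ and $-\mathfrak r\circ\Pi_n$. Lemma \ref{meyers} gives $\|\nabla_\ee v_1\|_p\le C\Gamma'$, and the energy estimate gives $\|\nabla_\ee v_2\|_2\le C\ee\Gamma$. Therefore
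\[
\|G\|_p\le\|\nabla_\ee v_1\|_p+\ee^{-1}\|\nabla_\ee v_2\|_2\le C\Gamma' .
\]
The norm $\|G\|_p$ is finite, so for small $\delta_*$ it can be absorbed. This bounds $\|G\|_p$ and proves (a).

\emph{Step 3: proof of} (b). By (a), $n_k\to n$ uniformly. Also $\|\ee_kG_k\|_\infty\le\ee_k^{1-2/p}\|G_k\|_p\to0$. Let $v:\T^2\to\R^3$ be smooth, and test \eqref{lin} with $n_k-v$ minus its mean. By \eqref{lbound},
\[
a_-\limsup_k\|\nabla_{\ee_k}(n_k-v)\|_2^2\le C(M,\Gamma)\|n-v\|_\infty-\int A(\theta,n)\nabla v:\nabla(n-v).
\]
It remains to let $v\to n$ in $W^{1,p}$.
\end{proof}

\section{Global solutions}\label{s5}

\subsection{Sketch of the proof and approximate system}
The approximations conserve energy and produce entropy. As long as $\E$ of the limit state stays close to $E_0$, too little energy is left for the director to concentrate, and Proposition \ref{ell} gives compactness. When this fails, a definite amount of energy has been lost in the weak limit. We return it as heat and start again. Each restart raises the total entropy by a definite amount, so \eqref{maxent} bounds their number.

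Let $V$ be the space of divergence-free trigonometric polynomials of at most a given degree. We seek $u(t)\in V$, $n(t)\in H^3(\T^2;\Sp^2)$ and $\theta$ such that
\begin{gather}
\frac d{dt}\int u\cdot v=\int(u\otimes u-\sE-\sL):\nabla v+\ee^4\int\nabla^3n:[\nabla^3,v\cdot\nabla]n,\label{a1}\\
\int\big(\mathsf A\nabla_\ee n:\nabla_\ee\psi+(W_n+g)\cdot\psi\big)+\ee^{14}(\dot n,\psi)_{H^3}=0,\label{a2}\\
\partial_t\eta+u\cdot\nabla\eta=\Div\frac{\q}{\theta}+\Sigma+\frac{\ee^{14}\|\dot n\|_{H^3}^2}{\theta},\label{a3}
\end{gather}
for all $v\in V$ and all $\psi\in H^3$ with $\psi\cdot n=0$. The last term of \eqref{a1} is at most $C\|v\|_{C^3}\ee^4\|\nabla^3n\|_2^2$. The next proposition is proved in the Appendix.

\begin{prop}\label{approx}
For every smooth initial triple with $u_0\in V$, the system \eqref{a1}--\eqref{a3} has a global solution. The fields $n$ and $\dot n$ are continuous in time with values in $H^3$, and $\theta\in W^{2,1}_{r,\mathrm{loc}}$ for some $r>4$. The quantity $E_\ee=\E(X(t))+\frac12\ee^4\|\nabla^3n\|_2^2$ is constant.
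\end{prop}

Consider approximate solutions with $E_\ee\le M$ and $\int\eta(0)\ge-M$. The constants below depend on $M$, but not on $\ee$ or $V$. Put
\[
Z(t)=1+\int\Sigma+\ee^{14}\|\dot n\|_{H^3}^2 .
\]
The total entropy is nondecreasing, so Lemma \ref{bounds} applies at all times. Since $\int\theta^{-1}\ge(\int\theta)^{-1}$, integration of \eqref{a3} gives
\begin{equation}\label{Z}
\int_0^\infty(Z-1)\,dt\le C .
\end{equation}
We also have $\|\partial_tu\|_{H^{-5}}+\|\partial_tn\|_1\lesssim Z^{3/4}$. By interpolation, the curves $X(t)$ are uniformly equicontinuous for $d$.

Equation \eqref{a2} is \eqref{elleq} with $\mathfrak r=\ee^{14}(\dot n,\cdot)_{H^3}$. For $\phi$ of mean zero,
\[
|\mathfrak r(\Pi_n\phi)|\lesssim\ee^7Z^{1/2}\|n\|_{H^3}^2\|\phi\|_{H^3}\lesssim\ee Z^{1/2}\|\nabla_\ee\phi\|_2 .
\]
So we may take $\Gamma=CZ^{3/4}$ in Proposition \ref{ell}. At every time when $n$ is $\rho$-spread, with $\rho\ge\ee$, it follows that
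\begin{equation}\label{flux}
\|\nabla n\|_p\le C_\rho Z^{3/4},\qquad \|u\eta\|_1+\|\q/\theta\|_1\le C_\rho Z^{5/6}.
\end{equation}

\subsection{Absence of concentration}
Let $\delta_0=a_-\delta_*/40$. The next lemma replaces the local energy inequality.

\begin{lemma}\label{trap}
Let $\bar X$ be a state with $\E(\bar X)>E_0-\delta_0$, and fix $M$. There are $\vartheta\in C^\infty(\T^2;I)$ and $r,\rho,T>0$ with the following property. Suppose that an approximate solution as above has $\ee\le\rho$ and $E_\ee\le E_0+\delta_0$, and that at some time $t_0$
\begin{equation}\label{near}
d(X(t_0),\bar X)<r/2,\qquad\langle\eta(t_0)-\bar\eta,\vartheta\rangle>-\delta_0 .
\end{equation}
Then $n(t)$ is $\rho$-spread for $t_0\le t\le t_0+T$.
\end{lemma}

\begin{proof}
Choose $\vartheta$ with $B_\vartheta(\bar X)>E_0-\delta_0$. Take $r$ from Lemma \ref{energy}(b) with $\delta=\delta_0$. Choose $\rho$ so that $\int_Q|\nabla\bar n|^2\le\delta_*/4$ on all squares of side $\rho$. By equicontinuity, $d(X(t),\bar X)<r$ on $[t_0,t_0+T]$ if $T\le1$ is small.

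As long as $\langle\eta(t)-\bar\eta,\vartheta\rangle\ge-2\delta_0$, we have
\[
E_0+\delta_0\ge B_\vartheta(X(t))+\frac{\ee^4}2\|\nabla^3n\|_2^2\ge E_0-4\delta_0+\frac{a_-}2\|\nabla(n-\bar n)\|_2^2+\frac{\ee^4}2\|\nabla^3n\|_2^2 .
\]
Hence $\int_Q|\nabla_\ee n|^2\le20\delta_0/a_-+\delta_*/2=\delta_*$, and $n(t)$ is $\rho$-spread. Testing \eqref{a3} with $\vartheta$ and using \eqref{Z} and \eqref{flux}, we get
\[
\langle\eta(t)-\eta(t_0),\vartheta\rangle\ge-C\int_{t_0}^tZ^{5/6}\ge-C'T^{1/6}.
\]
If $C'T^{1/6}\le\delta_0$, the continuous function $\langle\eta(t)-\bar\eta,\vartheta\rangle$ cannot reach $-2\delta_0$ on $[t_0,t_0+T]$.
\end{proof}

\subsection{Passage to the limit}
We have no bound on $\partial_t\theta$. Instead we argue on time slices, as in \cite{LW,Ko}, and recover the temperature from the limit of the entropy.

\begin{prop}\label{limit}
Consider approximate solutions such that $\ee_k\to0$, the degree of $V_k$ tends to infinity, $X_k(0)\wk X_0$ and $E_{\ee_k}\to E_0$. Suppose that all $n_k$ are $\rho$-spread on $[0,T]$. Then, along a subsequence, $X_k(t)\wk X(t)$ for every $t\in[0,T]$. The limit is a weak solution with energy $E_0$, and $\E(X(t))\le E_0$ for every $t$.
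\end{prop}

\begin{proof}
\emph{Step 1: weak limits.} By equicontinuity, a subsequence of $(u_k,n_k)$ converges weakly at every time to a weakly continuous limit. For smooth $\varphi$, the functions $\langle\eta_k(t),\varphi\rangle$ have uniformly bounded variation, by \eqref{a3} and \eqref{flux}. Since $\|\eta_k(t)\|_1\le C$, Helly's theorem and a diagonal argument give $X_k(t)\wk X(t)$ for all $t$. Lower semicontinuity gives $\E(X(t))\le E_0$.

\emph{Step 2: strong limits.} By Fatou's lemma, $\liminf Z_k(t)<\infty$ for almost every $t$. Fix such a time, and any subsequence along which $Z_k(t)$ is bounded. By Lemma \ref{bounds}, along a further subsequence $u_k$, $\ln\theta_k$ and $\zeta(\theta_k)$ converge almost everywhere and in every $L^r$ with $r<\infty$. The limit temperature $\theta$ takes values in $I$ almost everywhere. By Proposition \ref{ell}, $\nabla n_k\to\nabla n(t)$ in $L^r$ for $r<p$. Hence
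\[
\eta(t)=\eta(\theta,n(t),\nabla n(t))\,dx .
\]
Since $\eta$ is strictly increasing in $\theta$, this identity determines $\theta=\theta(t)$ independently of the subsequence.

Now let
\begin{align*}
d_k(t)={}&\|u_k-u\|_2+\|\nabla(n_k-n)\|_2+\ee_k^2\|\nabla^3n_k\|_2+\|\ln\theta_k-\ln\theta\|_1\\
&+\|e_k-e\|_1+\|\eta_k-\eta\|_1+\|u_k\eta_k-u\eta\|_1 .
\end{align*}
We have shown that $d_k\mathbf 1_{\{Z_k\le R\}}\to0$ almost everywhere, for each $R$. Since $|\{Z_k>R\}|\le C/R$, it follows that $d_k\to0$ in measure. By \eqref{flux}, $d_k\lesssim Z_k^{5/6}+\liminf_jZ_j^{5/6}$, which is uniformly integrable. So $d_k\to0$ in $L^1(0,T)$.

In particular the limit has energy $E_0$ for almost every $t$. Also $\nabla n\in L^{4/3}(0,T;L^p)$, by \eqref{flux}. We may assume that $n_k$ and $\theta_k$ converge almost everywhere in space-time.

\emph{Step 3: the equations.} We have $\nabla u_k\wk\nabla u$ and $N_k\wk N$ in $L^{4/3}$ of space-time. The quantities $\sL_k$ and $g_k$ are linear in these, with bounded coefficients converging almost everywhere. They therefore converge weakly to $\sL$ and $g$. Together with Step 2, this lets us pass to the limit in \eqref{a1}.

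In \eqref{a2} take $\psi=\Pi_{n_k}\phi$, with $\phi(t,x)$ smooth, and integrate in time. The Gagliardo--Nirenberg inequality gives $\|\psi\|_{H^3}\lesssim1+\|\nabla^3n_k\|_2$, so both regularizing terms tend to zero. The other terms converge by Step 2. Mollification extends the limit identity to $\phi\in H^1\cap L^\infty$, which gives (iii).

Finally, $\K_k^{1/2}$ is bounded in $L^3$ of space-time and so converges strongly in $L^2$. Also $\nabla\ln\theta_k\wk\nabla\ln\theta$ in $L^2$. Hence the sequence $\K_k^{1/2}\nabla\ln\theta_k$, which is bounded in $L^2$, converges weakly to $\K^{1/2}\nabla\ln\theta$. It follows that $\q_k/\theta_k\wk\q/\theta$ in $L^1$. By Egorov's theorem, $\theta_k^{-1/2}(D_k,N_k)\wk\theta^{-1/2}(D,N)$ in $L^2$. The production $\Sigma_k$ is a nonnegative quadratic form in these two $L^2$ sequences, with bounded coefficients converging almost everywhere. So $\liminf\iint\Sigma_k\varphi\ge\iint\Sigma\varphi$ for $\varphi\ge0$, and \eqref{a3} gives (iv).
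\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $X_0$ be any state with $\E(X_0)=E_0$. By Lemma \ref{energy}(a), the initial triple is such a state. Take smooth data from Lemma \ref{energy}(c). Choose spaces $V_k$ of degree tending to infinity which contain their velocities. Choose $\ee_k\to0$ so fast that $E_{\ee_k}\to E_0$.

Let $T_k(\rho)\in[0,\infty]$ be the infimum of the times at which $n_k$ is not $\rho$-spread. Along a subsequence, $T_k(\rho)$ converges for every dyadic $\rho$. Put
\[
T^*=\sup_\rho\lim_kT_k(\rho).
\]
Lemma \ref{trap} with $\bar X=X_0$ shows that $T^*>0$. Proposition \ref{limit} and a diagonal argument give a weak solution $X$ on every compact subinterval of $[0,T^*)$, with $X(0)=X_0$.

Suppose that $T^*<\infty$. By equicontinuity, $(u,n)$ has a weak limit at $T^*$. Choose $t_j\uparrow T^*$ with $X(t_j)\wk X^-$. We claim that
\begin{equation}\label{drop}
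\E(X^-)\le E_0-\delta_0 .
\end{equation}
If not, apply Lemma \ref{trap} with $\bar X=X^-$. Fix $j$ so large that $X(t_j)$ satisfies \eqref{near} and $t_j+T>T^*$. Then $X_k(t_j)$ satisfies \eqref{near} for all large $k$. So for some fixed $\rho'$, all these $n_k$ are $\rho'$-spread on $[0,t_j+T]$. This contradicts the definition of $T^*$.

By Lemma \ref{energy}(d) and \eqref{drop}, there is $\tau$ such that
\[
\E(X^-+\tau)=E_0,\qquad\tau\ge\ln\frac{E_0+C_0}{E_0+C_0-\delta_0}\ge\frac{\delta_0}{E_0+C_0}.
\]
We put $T_1=T^*$ and repeat the construction from the state $X^-+\tau$ at time $T_1$. The total entropy is nondecreasing, and it increases by $\tau$ at each restart. By \eqref{maxent} it never exceeds $s(\theta_\infty)$. This gives the bound on $J$ and shows that the last interval is unbounded. It also shows that $\Sigma$ is integrable on $(0,\infty)\times\T^2$.

By Lemma \ref{bounds}, the stresses, $g$ and $\partial_tn$ are integrable up to each $T_j$. Since $(u,n)$ is weakly continuous, both momentum balances hold across the $T_j$. \qed

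\subsection{Uniqueness: proof of Theorem \ref{thm2}}
We use the relative energy method \cite{Da,FN2}. A tilde marks the quantities of the smooth solution, and $\tilde h=\tilde W_n-\Div\tilde W_P$. Put $v=u-\tilde u$ and $w=n-\tilde n$. For every $t$ define
\[
\mathcal R(t)=E_0+\int\Big(\frac12|\tilde u|^2-u\cdot\tilde u-\tilde F-\tilde h\cdot w+\frac B2|w|^2\Big)-\langle\eta(t),\tilde\theta\rangle,
\]
where $B$ is a large constant. Then $\mathcal R(0)=0$.

\emph{Step 1: coercivity.} For almost every $t$, the number $E_0$ is the energy of the triple, and so
\begin{equation}\label{rel}
\begin{aligned}
\mathcal R=\int\Big(&\frac12|v|^2+\frac B2|w|^2+\big[e-\tilde\theta\eta-F(\tilde\theta,n,\nabla n)\big]\\
&+\big[W(\tilde\theta,n,\nabla n)-\tilde W-\tilde W_n\cdot w-\tilde W_P:\nabla w\big]\Big).
\end{aligned}
\end{equation}
The second bracket is at least $\frac{a_-}4|\nabla w|^2-C|w|^2$. Since $W$ is concave in $\theta$, the first bracket is at least $e_0(\theta)-\tilde\theta s(\theta)-f(\tilde\theta)$.

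Fix a compact interval $I'\subset I$ whose interior contains the range of $\tilde\theta$, and let $O=\{\theta\notin I'\}$. For large $B$ we obtain $\mathcal R\gtrsim\int\varrho$, where
\[
\varrho=|v|^2+|w|^2+|\nabla w|^2+|\theta-\tilde\theta|^2\mathbf 1_{O^c}+\big(1+|\ln\theta|+\zeta^{m^2}\big)\mathbf 1_O .
\]

\emph{Step 2: the evolution of $\mathcal R$.} Test the momentum equation with $\tilde u$, the entropy inequality with $\tilde\theta$, and the director equation with $\psi=\Pi_n(\tilde N+\tilde\Omega\tilde n)$. For $T_j\le t<T_{j+1}$ and $t\le T$, this gives $\mathcal R(t)\le\mathcal R(T_j)+\int_{T_j}^t\int\Psi$, where
\begin{align*}
\Psi={}&-v\cdot\partial_t\tilde u-(u\otimes u-\sE-\sL):\nabla\tilde u-\eta(\partial_t\tilde\theta+u\cdot\nabla\tilde\theta)+\frac{\q}{\theta}\cdot\nabla\tilde\theta-\tilde\theta\Sigma\\
&-\partial_t\tilde F-\partial_t\tilde h\cdot w+(Bw-\tilde h)\cdot(N+\Omega n-u\cdot\nabla n-\partial_t\tilde n)\\
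&+g\cdot\psi+W_P:\nabla\psi+W_n\cdot\psi .
\end{align*}
Write $N=\Pi_n\nu$. Then $\Psi$ is a smooth function of $(t,x)$, of $U=(u,n,\nabla n,\theta)$ and of $Y=(\nabla u,\nu,\nabla\theta)$. For the smooth solution we take $\tilde\nu=\tilde N$. For the weak solution we take $\nu=N+(n\cdot\tilde N)n$, so that $\nu-\tilde\nu\perp n$.

\emph{Step 3: the affine part of $\Psi$.} Fix $t$. Given any smooth triple, define $N$ and the time derivatives of the triple by \eqref{EL}. The derivative of its energy vanishes, by the computation in the Appendix with $\ee=0$. So $\int\Psi$ is exactly the time derivative of the functional \eqref{rel}. That functional vanishes to second order at the smooth solution, at every time. Hence $\int\Psi=O(\lambda^2)$ along any smooth family of triples which passes through $(\tilde u,\tilde n,\tilde\theta)(t)$ at $\lambda=0$.

The induced variation of $\nu$ plays no part here. Indeed, the second formula for $\Ds$ in \eqref{diss} gives
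\[
\partial_\nu\Psi(\tilde U,\tilde Y)=-(\tilde g+\Pi_{\tilde n}\tilde h)=0 .
\]
Let $\Psi_1$ be the first-order Taylor polynomial of $\Psi$ at $(\tilde U,\tilde Y)$. After integration by parts,
\[
\int\Psi_1=\int\big(\ell_u\cdot v+\ell_n\cdot w+\ell_\theta(\theta-\tilde\theta)\big)
\]
with smooth coefficients. By the above, $\ell_u$ is orthogonal to divergence-free fields, $\ell_\theta=0$, and $\ell_n$ is parallel to $\tilde n$. Since $\tilde n\cdot w=-\frac12|w|^2$, we conclude that $\int\Psi_1\lesssim\mathcal R$.

\emph{Step 4: the remainder.} The function $\Psi$ is a quadratic polynomial in $Y$, with leading part $-\tilde\theta\Sigma$. The coefficients of its terms containing $Y$ depend on $U$ only through $(n,\theta)$. The matrix $\Omega$ occurs only in $(Bw-\tilde h)\cdot\Omega n$. All other terms have degree at most two in $(u,\nabla n)$, except for $\eta\,u\cdot\nabla\tilde\theta$. Define
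\[
\mathfrak d=\big(|D-\tilde D|^2+|\nu-\tilde\nu|^2+|\nabla(\theta-\tilde\theta)|^2\big)\mathbf 1_{O^c}+\Sigma\mathbf 1_O,\qquad H=|\nabla w|^2+|s(\theta)|\mathbf 1_O .
\]
We claim that
\begin{equation}\label{rem}
\Psi-\Psi_1\le-c\,\mathfrak d+C\big(\varrho+|v|H+|w||\nabla v|+\Lambda\mathbf 1_O\big).
\end{equation}
On $O^c$ this follows from Taylor's formula, (H2), (H3) and Young's inequality. On $O$ we keep the term $-\tilde\theta\Sigma$. The terms of $\Psi$ and $\Psi_1$ containing $\Omega$ combine to $O(1+|w||\nabla v|)$. We bound the others one by one, using $\varrho\gtrsim1+\theta$ and
\[
|D|+|N|\lesssim(\theta\Sigma)^{1/2},\qquad|\q|/\theta\lesssim(\Lambda\Sigma)^{1/2},\qquad|\nabla\theta|\lesssim\Sigma^{1/2}.
\]
This proves \eqref{rem}.

\emph{Step 5: conclusion.} Let $\mathfrak D=\int\mathfrak d$ and $Z=1+\int\Sigma+\|\nabla n\|_p^{4/3}$, with $p$ as in Definition \ref{def}. The function $Z$ is locally integrable on $[T_j,T_{j+1})$. Note that $|O|\lesssim\mathcal R\lesssim1$. As in Lemma \ref{bounds}, the inequalities of Korn and Sobolev give
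\[
\|\nabla v\|_{3/2}+\|v\|_r\lesssim Z^{1/4}\mathfrak D^{1/2}+\mathcal R^{1/2}\qquad(r<\infty).
\]
Since $\|H\|_1\lesssim\mathcal R$ and $\|H\|_{p/2}\lesssim Z^{3/2}$, we have $\|H\|_{r'}\lesssim\mathcal R^{1/2}Z^{1/4}$ for large $r$. Also $\|w\|_3\lesssim\mathcal R^{1/2}$.

In case (B), $\int_O\Lambda\lesssim\mathcal R$. In case (A), Nash's inequality for $(\theta-\max I')_+$ gives $\int_O\Lambda\lesssim\mathcal R(1+\mathfrak D^{1/2})$. By \eqref{rem}, Step 3 and Young's inequality, $\int\Psi\le CZ\mathcal R$.

Suppose that $\mathcal R(T_j)\le0$. Gronwall's lemma gives $\mathcal R=0$ almost everywhere, and $\mathcal R\le0$ everywhere, on $[T_j,T_{j+1})\cap[0,T]$. If $T_{j+1}\le T$, the condition at the singular time in Definition \ref{def} gives $\mathcal R(T_{j+1})\le0$. Induction on $j$ and Step 1 finish the proof. \qed

\section{Appendix: proof of Proposition \ref{approx}}

\emph{Local existence.} Equation \eqref{a3} is equivalent to
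\begin{equation}\label{heat}
c\,(\partial_t\theta+u\cdot\nabla\theta)-\Div(\K\nabla\theta)=R,\qquad R=\Ds+\ee^{14}\|\dot n\|_{H^3}^2+\theta\sum_ia_i'\dot w_i .
\end{equation}
Here $c=e_0'-\theta W_{\theta\theta}\ge e_0'\ge1$ and $\dot w_i=\partial_nw_i\cdot\dot n+\partial_Pw_i:(\nabla\dot n-\nabla n\nabla u)$.

Fix $r>4$ and data in $V\times H^3\times W^{2-2/r,r}$. Let $(u,\theta)$ belong to a small ball of $C([0,T];V\times C^1)$ around the data. By (H2), $\alpha_3-\alpha_2>0$. So the Lax--Milgram lemma solves \eqref{a2} for a tangent field $\dot n=\Phi(u,\theta,n)\in H^3$, and $\Phi$ is locally Lipschitz. Extend $\Phi$ by evaluating it at $n/|n|$.

Picard iteration for the linear transport equation now solves $\partial_tn+u\cdot\nabla n=\Phi$ in $C([0,T];H^3)$ for small $T$. The solution has unit length and depends continuously on $(u,\theta)$. Insert $(u,n,\theta)$ in the right-hand side of \eqref{a1}, and in the coefficients and the source of \eqref{heat}. The coefficients $c$, $\K$ and $\nabla\K$ are continuous, and $R$ is bounded. Linear theory \cite[Ch.~IV]{LSU} gives a new pair in a bounded subset of $C^1([0,T];V)\times W^{2,1}_r$. This space embeds compactly in $C([0,T];V\times C^1)$. For small $T$ the ball is mapped into itself, and Schauder's theorem gives a solution.

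\emph{Conservation of energy.} Since $de=\theta\,d\eta+W_n\cdot dn+W_P:dP$, equation \eqref{a3} gives
\[
\frac d{dt}\int e=\int\big(\Ds+W_n\cdot\dot n+W_P:\nabla\dot n+\sE:\nabla u\big)+\ee^{14}\|\dot n\|_{H^3}^2 .
\]
The transport equation for $\nabla^3n$ gives
\[
\frac12\frac d{dt}\|\nabla^3n\|_2^2=\int\nabla^3n:\big(\nabla^3\dot n-[\nabla^3,u\cdot\nabla]n\big).
\]
Now use \eqref{a1} with $v=u$, \eqref{a2} with $\psi=\dot n$, and \eqref{diss}. All terms in $dE_\ee/dt$ cancel.

\emph{Continuation.} Constants may now depend on $\ee$ and $V$. Conservation of energy bounds $u$ in $V$ and $n$ in $H^3$. Since the $a_i$ and $\alpha_i$ are bounded, \eqref{a2} then bounds $\dot n$ in $H^3$. Hence $-C\theta\le R\le C$. The function $e_0'$ is nondecreasing, so the maximum principle for strong solutions \cite[Ch.~VII]{Li} gives
\[
\theta\ge\exp(-Ct)\min\theta_0,\qquad e_0(\theta)\le\max e_0(\theta_0)+Ct .
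\]
Thus $\theta$ stays in a compact subset of $I$ on bounded time intervals.

We have $\nabla e=c\nabla\theta+O(1+|\nabla^2n|)$. So $e$ solves
\[
\partial_te+u\cdot\nabla e-\Div(c^{-1}\K\nabla e)=R_0+\Div R_1,
\]
where $R_0$ is bounded and $R_1$ is bounded in $L^\infty(0,T;L^r)$. By the De Giorgi--Nash estimate \cite[Ch.~III]{LSU}, $e$ is uniformly H\"older continuous. So is $\nabla n$, and therefore so are $\theta$ and $c$.

Equation \eqref{heat} now reads $c\,\partial_t\theta-\K:\nabla^2\theta=O(1+|\nabla\theta|^2)$. The H\"older bound gives $\|\nabla\theta\|_{2r}^2\le\delta\|\nabla^2\theta\|_r+C_\delta$ for every $\delta>0$. The linear estimate then bounds $\theta$ in $W^{2,1}_r$ on bounded time intervals, and the solution is global. \qed

\end{document}
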